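\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathptmx}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }

\begin{document}

\title[Bubble accumulation for $SU(3)$ Toda systems]{Sharp conditions for bubble accumulation in $SU(3)$ Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when blowup solutions of the regular $SU(3)$ Toda system on a compact Riemann surface can violate the spherical Harnack inequality. For any limiting parameter and an open dense set of coefficient functions, the inequality holds at every blowup point, with no fully bubbling or curvature assumption. For arbitrary coefficients we give explicit second order conditions for bubble accumulation. They are necessary and sufficient when both components concentrate and the coefficients may vary along the sequence. Finally, we find fixed smooth coefficients for which bubbles accumulate although there is a fully bubbling point and the curvature condition of Wei, Wu and Zhang holds at all blowup points.
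\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemann surface of area one, with Gauss curvature $K$. We study the $SU(3)$ Toda system
\begin{equation}\label{toda}
\Delta_g u_i+\sum_{j=1}^2a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}}-1\Big)=0,\qquad \int_Mu_i=0,\qquad i=1,2,
\end{equation}
where $a_{11}=a_{22}=2$, $a_{12}=a_{21}=-1$, $\rho_i>0$, and $h_1,h_2$ are smooth and positive. We write $(a^{ij})$ for the inverse of $(a_{ij})$. Solutions can lose compactness only when some $\rho_i$ approaches $4\pi\mathbb N$ \cite{LWYZ}. Degree counting and the construction of bubbling solutions both depend on knowing whether separate bubbles can then tend to the same point.

Let $u^k$ solve \eqref{toda} with $\rho^k\to\rho\in(0,\infty)^2$ and $h^k\to h$ in $C^3$, where $h$ is smooth and positive. Put $f_i^k=\rho_i^kh_i^ke^{u_i^k}/\int_Mh_i^ke^{u_i^k}$. By \cite{JLW,LWZ}, along a subsequence the $f_i^k$ are locally bounded outside a finite set $S$ of blowup points, and
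\[
f_i^k\rightharpoonup r_i+4\pi\sum_{p\in S}d_i(p)\delta_p,\qquad r_i\in L^1(M).
\]
The \emph{type} $d(p)=(d_1,d_2)$ is one of $(1,0)$, $(0,1)$, $(1,2)$, $(2,1)$, $(2,2)$. The point $p$ is \emph{fully bubbling} if both components, rescaled at the maximum, converge to an entire solution of the Toda system; its type is then $(2,2)$. It is \emph{simple} if the spherical Harnack inequality
\begin{equation}\label{harnack}
\log f_i^k(x)+2\log|x-p^k|\le C,\qquad i=1,2,
\end{equation}
holds in a small ball around $p$, where $p^k$ maximizes $\max(f_1^k,f_2^k)$ in that ball. Bubble accumulation is the failure of \eqref{harnack}.

Continuing \cite{WZ}, Wei, Wu and Zhang \cite[Theorem 1.1]{WWZ} state that every blowup point is simple if $\rho\in(4\pi\mathbb N)^2$, some point is fully bubbling, and
\begin{equation}\label{curv}
\Delta_g\log h_i-2K\notin4\pi\mathbb Z,\qquad i=1,2,
\end{equation}
everywhere on $M$. (We refer throughout to the version of June 2022.) Taken literally, this hypothesis is never satisfied. By Gauss--Bonnet the function in \eqref{curv} has mean $-4\pi\chi(M)$, so it takes that value somewhere. The argument in \cite{WWZ} uses \eqref{curv} only at blowup points, to ensure that
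\[
L_i:=\Delta_g\log h_i-2K+\textstyle\sum_ja_{ij}\rho_j
\]
does not vanish there. We shall see that this weaker condition does not exclude accumulation, and we find what replaces it.

Away from $S$ we have $u_i^k\to v_i$. Put $\gamma_i=-\sum_ja_{ij}d_j$. If $r_1=r_2=0$, as is the case when some point is fully bubbling, then
\begin{equation}\label{green}
v_i=-4\pi\sum_{q\in S}\gamma_i(q)G(\cdot,q),
\end{equation}
where $G$ is the Green's function with mean zero. Take a holomorphic coordinate $z$ centered at $p\in S$ with $g=e^\phi|dz|^2$ and $\phi(0)=0$, and write $\partial=\partial_z$. The functions
\[
V_i=\log h_i+\phi+v_i-2\gamma_i(p)\log|z|
\]
are smooth near $0$. Define
\[
Q=\begin{cases}4\big(\partial^2V_2+(\partial V_2)^2\big)(0)&\text{if }d(p)=(1,2),\\ 4\,\partial^2(V_1-V_2)(0)&\text{if }d(p)=(2,2).\end{cases}
\]
Here and below, type $(2,1)$ is treated by exchanging the indices. Our first theorem makes no assumption on $\rho$, on the curvature, or on the other blowup points.

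\begin{thm}\label{main}
At every $p\in S$ we have $d_1\nabla V_1(0)+d_2\nabla V_2(0)=0$. Moreover:
\begin{enumerate}
\item[(i)] Points of type $(1,0)$ and $(0,1)$ are simple.
\item[(ii)] At a point of type $(1,2)$ we have $|Q|\le|L_2(p)|$. If $L_2(p)\neq0$, then $p$ is simple if and only if $|Q|<|L_2(p)|$.
\item[(iii)] At a point of type $(2,2)$ we have $\nabla V_1(0)=\nabla V_2(0)=0$ and $|Q|\le|L_1(p)|+|L_2(p)|$. If equality holds and $Q\ne0$, then $p$ is not simple.
\end{enumerate}
\end{thm}

For generic coefficients, the conclusion of \cite{WWZ} holds without any of its hypotheses.

\begin{thm}\label{generic}
For each $\rho\in(0,\infty)^2$ there is an open dense set $\mathcal G_\rho\subset C^\infty(M,(0,\infty))^2$ with the following property. If $\rho^k\to\rho$ and $h^k\to h\in\mathcal G_\rho$ in $C^3$, then \eqref{harnack} holds at every blowup point, and no point has type $(2,2)$. In particular, a residual set of $h$ has this property for all $\rho\in(4\pi\mathbb N)^2$ at once.
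\end{thm}

When both components concentrate, as in \cite{WWZ}, Theorem \ref{main} lists all obstructions to accumulation.

\begin{thm}\label{converse}
Let $h$, a finite set $S$ and types $d(p)$ be given, with $\rho=4\pi\sum_Sd(p)\in(0,\infty)^2$. Define $v_i$ by \eqref{green}. The following are equivalent.
\begin{enumerate}
\item[(a)] There are $h^k\to h$ in $C^\infty$, $\rho^k\to\rho$ and solutions with $f_i^k\rightharpoonup4\pi\sum_Sd_i(p)\delta_p$, for which no point with $d_1d_2\ne0$ is simple.
\item[(b)] $d_1\nabla V_1(0)+d_2\nabla V_2(0)=0$ at all points; $|Q|=|L_2|$ at points of type $(1,2)$; $|Q|=|L_1|$ at points of type $(2,1)$; and $\nabla V_1(0)=0$, $|Q|\le|L_1|+|L_2|$ at points of type $(2,2)$.
\end{enumerate}
If (b) holds, any points of type $(2,2)$ with $Q=0$ can be made fully bubbling instead.
\end{thm}

So the limit data do not in general decide whether a point of type $(2,2)$ is simple. Accumulation also occurs when the coefficients do not depend on $k$.

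\begin{thm}\label{example}
Let $d$ be $(1,0)$, $(1,2)$ or $(2,2)$. There are a flat torus, fixed smooth positive $h_1,h_2$, and solutions of \eqref{toda} with $\rho^k\to(8\pi,8\pi)+4\pi d$ and exactly two blowup points $p,q$, such that:
\begin{enumerate}
\item[(i)] $p$ is fully bubbling and $q$ has type $d$;
\item[(ii)] \eqref{curv} holds at $p$ and $q$, and $L_1,L_2>0$ on all of $M$;
\item[(iii)] if $d\ne(1,0)$, then $q$ is not simple.
\end{enumerate}
\end{thm}

Thus the theorem of \cite{WWZ} fails if \eqref{curv} is required only at blowup points, and also if it is replaced by $L_i\neq0$ on $M$. The case $d=(1,2)$ shows that accumulation does not force $L_2$ to vanish, which is the step used there. The case $d=(1,0)$ shows that \eqref{curv} at the blowup points does not eliminate partial blowup, a question raised in \cite{WWZ}.

\begin{rem}
The closest earlier work is that of Lee, Li, Wei, Yang and Zhang \cite{LLWYZ}. They compute the degree of \eqref{toda} by studying blowup with one parameter critical and the other noncritical. They introduce the quantity $Q$ for type $(2,1)$, choose weights with $L_1>|Q|$ at such points, and use this inequality and generic perturbations to exclude splitting. In that regime Theorem \ref{main}(ii) overlaps with their analysis. We also treat two critical parameters and type $(2,2)$, and prove the converse statements.

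For the Liouville equation with weight $|x|^2V$, D'Aprile, Wei and Zhang \cite{DWZ1} found the analogous criterion $\det D^2V(0)>0$. In \cite{DWZ2} they construct non-simple solutions with coefficients depending on $k$, and point out that Laplacian vanishing for this equation needs an extra hypothesis. At fully bubbling points, the gradient conditions and the $\partial_z^2$ condition behind Theorem \ref{main}(iii) go back to Lin, Wei and Zhao \cite{LWZhao}.
\end{rem}

\begin{rem}
We do not prove an analogue of Theorem \ref{converse} when $r_1$ or $r_2$ is nonzero. Theorems \ref{main} and \ref{generic} do cover that case.
\end{rem}

We end with an outline of the proof. With constant coefficients, the local Toda system expresses the flatness of a unitary connection, and its solutions come from holomorphic curves \cite{JW,LWYe}. With variable coefficients the connection still has \emph{bounded} curvature, however the solutions concentrate. Section 2 sets up the local system. In Section 3 we use the curvature bound to describe all bubbles at a point, at all scales at once, by two curves with polynomial entries of degree at most two. Stokes' formula for the curvature then expresses $Q$ through numbers $T_i$ in the closed unit disk, and $|T_i|=1$ exactly when the $i$-th component splits. Theorems \ref{main} and \ref{generic} follow in Section 4. Section 5 contains the constructions, and two lemmas are proved in the appendices.

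\section{A locally defined system}

Fix $p\in S$ and the coordinate $z$. Let $B_r=\{|z|<r\}$ and let $dA$ be Euclidean area. Put $U_i^k=\log f_i^k+\phi$ and $4\epsilon_{i,k}^2=\rho_i^k/\int_Mh_i^ke^{u_i^k}$. Then
\begin{equation}\label{local}
\Delta U_i^k+\sum_ja_{ij}e^{U_j^k}=\ell_i^k,\qquad \ell_i^k\to e^\phi L_i\ \text{ in }C^1.
\end{equation}
By Jensen's inequality we may assume $\epsilon_{i,k}\to\bar\epsilon_i\in[0,\infty)$. Green's representation gives
\begin{equation}\label{limit}
U_i^k-\log(4\epsilon_{i,k}^2)\to2\gamma_i\log|z|+V_i\quad\text{in $C^1_{loc}$ away from }0.
\end{equation}
We often drop the index $k$, and we pass to subsequences freely.

The types $(1,0)$, $(1,2)$, $(2,2)$ have $\gamma=(-2,1)$, $(0,-3)$, $(-2,-2)$ respectively. Up to a smooth function, $V_i$ is the logarithmic potential of an $L^1$ function, so $e^{\pm V_i}\in L^s$ near $0$ for all $s<\infty$ \cite{BM}. Since $e^\phi r_i=4\bar\epsilon_i^2|z|^{2\gamma_i}e^{V_i}$ is integrable, $\bar\epsilon_i=0$ whenever $\gamma_i\le-2$. Elliptic regularity now shows that $V_i$ and $r_i$ are smooth.

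A change of coordinate $z=\zeta+a\zeta^2+\cdots$ replaces $e^{V_i}$ by $e^{V_i\circ z}|z'|^2|z/\zeta|^{2\gamma_i}$. For type $(1,2)$ we have $z'(z/\zeta)^{-3}=1-a\zeta+O(\zeta^3)$. Hence $\partial V_2(0)$ changes by $-a$, while $Q$ and $\partial(V_1+2V_2)(0)$ are unchanged.

Put $m_k=\max_ie^{U_i^k}$. The point $0$ fails to be simple if and only if, along a subsequence, there are $z_k,z_k'\to0$ with
\begin{equation}\label{sep}
|z_k-z_k'|^2\min\{m_k(z_k),m_k(z_k')\}\to\infty.
\end{equation}
Indeed, if \eqref{harnack} fails we can take $z_k=p^k$. Conversely, one of the two points is at distance at least $|z_k-z_k'|/2$ from $p^k$.

The following Pohozaev identity is standard; compare \cite{OS}.

\begin{lem}\label{poh}
Let $U^k$ solve the system in \eqref{local} with $\ell^k$ bounded. Suppose that \eqref{limit} holds with $\epsilon_{i,k}$ bounded and $V_i\in C^1$, and that $e^{U_i^k}$ converges weakly to $4\pi d_i\delta_0$ plus a bounded function. Then $\sum_id_i\nabla V_i(0)=0$.
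\end{lem}

\pf{Lemma \ref{poh}} Let $Y_i=U_i+\frac1{2\pi}\sum_ja_{ij}\int_{B_r}\log|z-\zeta|\,e^{U_j(\zeta)}dA$. Since $\Delta Y_i=\ell_i$ in $B_r$, the gradient $\nabla Y_i$ converges uniformly on $\bar B_r$ to $\nabla V_i+O(r)$. The matrix $(a_{ij})$ is symmetric and the kernel $\nabla\log|z-\zeta|$ is antisymmetric, so
\[
\sum_i\int_{B_r}e^{U_i}\nabla Y_i=\sum_i\int_{B_r}\nabla e^{U_i}=\sum_i\int_{\partial B_r}e^{U_i}\nu .
\]
Let $k\to\infty$ and then $r\to0$. $\Box$

\section{Blowup analysis for a local system}

The main result of this section is the following.

\begin{thm}\label{locthm}
Along a subsequence there is, for each $i$ with $d_i=2$, a complex number $T_i$ with $|T_i|\le1$, such that:
\begin{enumerate}
\item[(a)] $0$ is simple if and only if $|T_i|<1$ for all these $i$;
\item[(b)] for type $(1,2)$, $\ Q+L_2(p)T_2=0$;
\item[(c)] for type $(2,2)$, $\ \nabla V_1(0)=\nabla V_2(0)=0$ and $Q+L_1(p)T_1-L_2(p)T_2=0$.
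\end{enumerate}
\end{thm}

\subsection{Reduction to polynomials}
Entries of vectors and matrices are indexed by $0,1,2$, and $E_{ab}$ are the matrix units. For a positive Hermitian matrix function $H$, a column $\Phi$ and a row $\Psi$, set
\begin{gather*}
|\Phi|^2=\Phi^*H\Phi,\quad|\Psi|^2=\Psi H^{-1}\Psi^*,\quad\alpha=\frac{\Phi^*H}{|\Phi|^2},\quad\beta=\frac{H^{-1}\Psi^*}{|\Psi|^2},\\
A=H^{-1}\partial H,\qquad\D\Phi=\partial\Phi+A\Phi,\qquad\D\Psi=\partial\Psi-\Psi A.
\end{gather*}
Thus $\Phi\alpha$ and $\beta\Psi$ are orthogonal projections. The cross product of two columns is regarded as a row, and conversely.

\begin{lem}\label{frame}
On a fixed small disk there are matrices $H=H_k$ with $\det H=1$, converging in $C^1$ to a positive matrix $H^\infty$, and nowhere vanishing holomorphic vectors $\Phi=\Phi_k$, $\Psi=\Psi_k$, such that
\begin{gather}
\Phi\times\D\Phi=\epsilon_1\Psi,\qquad|\Psi\times\D\Psi|=\epsilon_2|\Phi|,\qquad\det(\Phi,\D\Phi,\D^2\Phi)=\epsilon_1^2\epsilon_2,\label{wr}\\
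\begin{aligned}
e^{U_1}&=4\epsilon_1^2|\Psi|^2|\Phi|^{-4}=\Delta\log|\Phi|^2+O(1),\\
e^{U_2}&=4\epsilon_2^2|\Phi|^2|\Psi|^{-4}=\Delta\log|\Psi|^2+O(1),
\end{aligned}\label{rep}\\
F:=\bar\partial A=\frac{\ell_1-\ell_2}{12}I-\frac{\ell_1}4\Phi\alpha+\frac{\ell_2}4\beta\Psi.\label{F}
\end{gather}
The entries $P_1=\Phi_0$ and $P_2=\Psi_2$ are monic polynomials of degrees $d_1,d_2$, and $P_i\to z^{d_i}$. The other entries of $\Phi$ and $\Psi$ are polynomials of degree less than $d_1$ and $d_2$ respectively, and tend to zero. Finally, $\tau=H^\infty_{01}/H^\infty_{00}$ satisfies $\tau(0)=\partial\tau(0)=0$.
\end{lem}

\pf{Lemma \ref{frame}} Define $\psi_0,\psi_1,\psi_2$ by $\sum\psi_j=0$ and $2e^{\psi_j-\psi_{j-1}}=e^{U_j/2}$. On the trivial bundle with unitary frame $e_0,e_1,e_2$, consider the unitary connection with components $\partial+\mathcal A$ and $\bar\partial-\mathcal A^*$, where
\[
\mathcal A=\operatorname{diag}(\partial\psi_j)+e^{\psi_1-\psi_0}E_{10}+e^{\psi_2-\psi_1}E_{21}.
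\]
Its curvature $\bar\partial\mathcal A+\partial\mathcal A^*+[\mathcal A,\mathcal A^*]$ is diagonal and trace free, with entries
\[
\tfrac12\Delta\psi_0-\tfrac14e^{U_1},\qquad\tfrac12\Delta\psi_1+\tfrac14(e^{U_1}-e^{U_2}),\qquad\tfrac12\Delta\psi_2+\tfrac14e^{U_2}.
\]
By \eqref{local} the successive differences are $\ell_1/4$ and $\ell_2/4$, so the curvature is bounded. The sections
\[
\Phi=\epsilon_1^{2/3}\epsilon_2^{1/3}e^{\psi_0}e_0,\qquad\Psi=\epsilon_1^{1/3}\epsilon_2^{2/3}e^{-\psi_2}e_2^*
\]
are holomorphic for this connection. The identities \eqref{wr}--\eqref{F} can be read off in this frame, with $\D=\partial+\mathcal A$ and $F$ the curvature. They keep their form in every holomorphic frame of determinant one, with $H$ its Gram matrix.

In the unitary frame that is parallel along rays from $0$, the connection matrix $\tilde{\mathcal A}$ is bounded by $C|z|$. On a small disk we solve $\bar\partial\mathcal S=\tilde{\mathcal A}^*\mathcal S$ by iterating the Cauchy transform. The solution is uniformly close to $I$ and bounded in $W^{1,s}$ for all $s<\infty$. Its determinant is holomorphic, and we divide one column by it. The columns form a holomorphic frame. Its Gram matrix satisfies $\partial\bar\partial H=HF+\bar\partial H\,H^{-1}\partial H$, so it is bounded in $W^{2,s}_{loc}$ and converges in $C^1$ on a smaller disk.

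By \eqref{limit} and \eqref{rep}, $|\Phi|/|z|^{d_1}$ and $|\Psi|/|z|^{d_2}$ converge away from $0$ to functions that are continuous and positive on the disk. By the maximum principle, $\Phi\to z^{d_1}\Phi^0$ and $\Psi\to z^{d_2}\Psi^0$ with $\Phi^0,\Psi^0$ holomorphic and nowhere zero. Also $\Psi^0\Phi^0=0$. A fixed holomorphic change of frame gives $\Phi^0=(1,0,0)^t$ and $\Psi^0=(0,0,1)$. Subtracting $(a+bz)$ times the first frame vector from the second gives $\tau(0)=\partial\tau(0)=0$.

The remaining changes of frame tend to the identity. By Weierstrass preparation, a diagonal change makes $\Phi_0$ and $\Psi_2$ monic polynomials. Since $\Psi\Phi=0$, we can write
\begin{equation}\label{xyw}
\Phi=P_1\,(1,x,w)^t,\qquad\Psi=P_2\,(w^*,-y,1),\qquad w^*=xy-w.
\end{equation}
A lower unipotent change acts by $(x,y,w)\mapsto(x+a,\,y+b,\,w+bx+c)$, with $a,b,c$ holomorphic. We choose these so that $x,y,w$ equal the sums of their principal parts. Then $x,y,w,w^*$ are rational and vanish at infinity, which gives the degree bounds. $\Box$

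\subsection{The numbers $T_i$ and the Harnack inequality}
Suppose $d_1=2$ and let $a_k$ be a zero of $P_1$. Put $\xi=\xi^0H(a_k)^{1/2}$, where $\xi^0$ is a standard complex Gaussian row vector. Let $D_k$ be the discriminant of the monic quadratic $\xi\Phi/\xi_0$. It is almost surely nonzero, because $\Phi$ has no zeros. Define
\[
T_1=\lim_{k\to\infty}\E\,\frac{|D_k|}{D_k}.
\]
If $d_2=2$, define $T_2$ in the same way from $\Psi\xi/\xi_2$, where $\xi=H(a_k)^{-1/2}\xi^0$ is a column and $a_k$ is a zero of $P_2$. The next lemma is proved in Appendix A.

\begin{lem}\label{int}
Let $\varphi\in C^1(\bar B_r)$ and $k\ge k(r)$. If $d_1=1$, then $\int_{B_r}\varphi\alpha\,dA=O(r\|\varphi\|_\infty)$. If $d_1=2$, then
\[
\int_{B_r}\varphi\alpha\,dA=-\pi\varphi(a_k)\,t_k+O(r\|\varphi\|_{C^1}),
\]
where $t_k$ is a bounded vector whose entry of index $0$ tends to $T_1$. The bounds are uniform in $r$, $k$ and $\varphi$. The same holds for $\beta$, with $d_2$, the index $2$ and $T_2$.
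\end{lem}

\pf{Theorem \ref{locthm}(a)} Suppose $|T_1|=1$. Write $P_1=(z-c)^2-\delta^2$ and $(\Phi_1,\Phi_2)=\mathbf a(z-c)+\mathbf b$. With $\eta=(\xi_1,\xi_2)/\xi_0$ we have
\[
D_k/4=\delta^2-\eta\cdot\mathbf b+(\eta\cdot\mathbf a)^2/4.
\]
Divided by $|\delta|^2+|\mathbf b|+|\mathbf a|^2$, this converges to a nonzero polynomial $D_\infty(\eta)$, and $T_1=\E(|D_\infty|/D_\infty)$. The limiting law of $\eta$ has a positive density on $\mathbb C^2$. So $D_\infty$ has constant argument and is therefore constant. This means that $\delta^{-2}\Phi(c+\delta\zeta)\to(\zeta^2-1,0,0)^t$. By \eqref{rep}, the rescaled density $|\delta|^2e^{U_1(c+\delta\zeta)}$ converges weakly to $4\pi(\delta_1+\delta_{-1})$, and \eqref{sep} follows. The case $|T_2|=1$ is the same.

Conversely, assume \eqref{sep} and rescale by $z=z_k+(z_k'-z_k)\zeta$. After multiplication by constants, $\Phi$ and $\Psi$ converge to nonzero polynomial vectors $\hat\Phi,\hat\Psi$ of degrees at most $d_1,d_2$. By \eqref{wr} and \eqref{rep},
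\begin{equation}\label{ptw}
e^{U_1/2}=2\frac{|\Phi\times\Phi'|}{|\Phi|^2}+O(1),\qquad e^{U_2/2}=2\frac{|\Psi\times\Psi'|}{|\Psi|^2}+O(1).
\end{equation}
So each of $\zeta=0$ and $\zeta=1$ is a zero of $\hat\Phi$ or of $\hat\Psi$. If $\hat\Phi$ has two distinct zeros, then $d_1=2$, and the rescaled roots of $\xi\Phi$ converge to these zeros almost surely. This gives $|T_1|=1$. The same argument applies to $\hat\Psi$.

Otherwise we may assume that $\hat\Phi$ vanishes only at $0$ and $\hat\Psi$ only at $1$. By \eqref{rep}, the rescaled densities are asymptotic to $c_k|\hat\Psi|^2|\hat\Phi|^{-4}$ and $c_k'|\hat\Phi|^2|\hat\Psi|^{-4}$ away from these points. Neither function is locally integrable, so $c_k,c_k'\to0$ by Fatou's lemma. Then \eqref{ptw} gives $\hat\Phi\times\hat\Phi'=0$ and $\hat\Psi\times\hat\Psi'=0$. Hence $\hat\Phi$ and $\hat\Psi$ are constant vectors times $\zeta^m$ and $(\zeta-1)^n$, with $m,n\ge1$. At $\zeta=0$ the rescaled solutions satisfy the hypotheses of Lemma \ref{poh}, with $d=(m,0)$ and $V_1=2n\log|\zeta-1|+\text{const}$. This is a contradiction, since $\nabla V_1(0)\ne0$. $\Box$

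\subsection{Size of the lower order coefficients}
In the rest of this section the type is $(1,2)$ or $(2,2)$, so $\epsilon_2\to0$. Away from the zeros of $P_1P_2$ put
\[
N=\begin{pmatrix}1&0&0\\x&1&0\\w&y&1\end{pmatrix},\qquad\Gamma=N^{-1}AN+N^{-1}N'.
\]
The first column of $N$ is $\Phi/P_1$ and the last row of $N^{-1}$ is $\Psi/P_2$. Thus \eqref{wr} says
\[
\Gamma_{20}=0,\qquad b_1:=\Gamma_{10}=\epsilon_1P_2/P_1^2,\qquad b_2:=\Gamma_{21}=\epsilon_2P_1/P_2^2.
\]
On each circle $\partial B_r$ we have $N\to I$ and $\Gamma\to A^\infty:=(H^\infty)^{-1}\partial H^\infty$. So $|\Gamma|\le C$ there for $k\ge k(r)$, with $C$ independent of $r$. Expanding $A=N\Gamma N^{-1}-N'N^{-1}$ on the circle gives
\begin{equation}\label{A}
\begin{aligned}
A_{10}&=b_1-x'+x(\Gamma_{00}-\Gamma_{11})+O(|x|^2+|w^*|),\\
A_{21}&=b_2-y'+y(\Gamma_{11}-\Gamma_{22})+w\Gamma_{01}+O(|y|^2+|yw|),\\
A_{20}&=yb_1-xb_2+xy'-w'+w(\Gamma_{00}-\Gamma_{22})+xy(\Gamma_{22}-\Gamma_{11})\\
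&\qquad+O(|xw|+|yw^*|+|ww^*|).
\end{aligned}
\end{equation}
We combine this with Stokes' formula
\begin{equation}\label{stokes}
\frac1{2\pi i}\int_{\partial B_r}z^jA\,dz=\frac1\pi\int_{B_r}z^jF\,dA,\qquad j=0,1,2.
\end{equation}

\begin{lem}\label{size}
The coefficients of $\Phi_1$ are $O(\epsilon_1)$, those of $\Psi_1$ are $O(\epsilon_2)$, and those of $\Phi_2$ and $\Psi_0$ are $O(\epsilon_1\epsilon_2)$.
\end{lem}

\pf{Lemma \ref{size}} Let $\|\cdot\|$ be the maximum on $\partial B_r$. Each $R\in\{x,y,w,w^*\}$ is a polynomial of degree less than $d_i\le2$ divided by $P_i$, and $P_i\to z^{d_i}$. Hence for large $k$
\[
\|R\|\le C\sum_{j=1,2}r^{-j}\Big|\int_{\partial B_r}z^jR'\,dz\Big|,\qquad\|R'\|\le Cr^{-1}\|R\|.
\]
For $a\ne b$ we have $4F_{ab}=-\ell_1\Phi_a\alpha_b+\ell_2\beta_a\Psi_b$. By Lemma \ref{int}, the integrals over $B_r$ of $z^jF_{10}$, $z^jF_{21}$ and $z^jF_{20}$ are at most $Cr^{j+2}$ times $\|x\|+\|w^*\|$, $\|w\|+\|y\|$ and $\|w\|+\|w^*\|$ respectively. Now \eqref{A} and \eqref{stokes} give
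\begin{align*}
\|x\|&\le C_r\epsilon_1+Cr(\|x\|+\|w^*\|),\\
\|y\|&\le C_r\epsilon_2+Cr(\|y\|+\|w\|),\\
\|w\|&\le C_r\|x\|(\epsilon_2+\|y\|)+Cr(\|b_1\|\|y\|+\|w\|),
\end{align*}
with $C$ independent of $r$. Fix $r$ small. Since $\|x\|\to0$ and $\|b_1\|\le C$, the last two inequalities give $\|y\|=O(\epsilon_2)$. The third then gives $\|w\|+\|w^*\|=O(\epsilon_2(\|x\|+\epsilon_1))$. Since $\epsilon_2\to0$, the first gives $\|x\|=O(\epsilon_1)$. $\Box$

\subsection{The second order identities}
By Lemma \ref{size} we may assume
\[
x/\epsilon_1\to X,\qquad y/\epsilon_2\to Y,\qquad w/(\epsilon_1\epsilon_2)\to W.
\]
Here $X=X_1z^{-1}+X_2z^{-2}$, and similarly for $Y$ and $W$. If $d_1=1$, then $X_2=W_2=0$. Let $\tilde A_{10},\tilde A_{21},\tilde A_{20}$ be the limits, away from $0$, of $A_{10}/\epsilon_1$, $A_{21}/\epsilon_2$, $A_{20}/(\epsilon_1\epsilon_2)$.

We first compute the entries of $A^\infty$ that we need. We have $A^\infty_{20}=A^\infty_{21}=0$, $A^\infty_{10}=\bar\epsilon_1$ and $\operatorname{tr}A^\infty=0$. Put $J=((H^\infty)^{-1})_{22}$. The equation $\partial H^\infty=H^\infty A^\infty$ gives
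\[
A^\infty_{00}=\partial\log H^\infty_{00}-\bar\epsilon_1\tau,\qquad A^\infty_{22}=-\partial\log J,\qquad A^\infty_{01}(0)=0.
\]
By \eqref{rep}, $e^{V_1}=J/(H_{00}^\infty)^2$ and $e^{V_2}=H^\infty_{00}/J^2$. Therefore
\[
A^\infty_{00}-A^\infty_{11}=-\partial V_1-2\bar\epsilon_1\tau,\qquad A^\infty_{11}-A^\infty_{22}=-\partial V_2+\bar\epsilon_1\tau.
\]

Write $\Res\varphi=\lim_{r\to0}\frac1{2\pi i}\int_{\partial B_r}\varphi\,dz$. For $\varphi\in C^1$ we have $\Res(\varphi/z)=\varphi(0)$ and $\Res(\varphi/z^2)=\partial\varphi(0)$. Divide the entries of \eqref{stokes} by $\epsilon_1$, $\epsilon_2$ and $\epsilon_1\epsilon_2$, and let $k\to\infty$ and then $r\to0$. Lemmas \ref{int} and \ref{size} give
\begin{equation}\label{res}
\Res(z\tilde A_{ab})=\Res(z^2\tilde A_{ab})=0,\qquad a>b.
\end{equation}
The same procedure with $j=0$ evaluates $\Res\tilde A_{ab}$.

\pf{Theorem \ref{locthm}(b)} By \eqref{A},
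\[
\tilde A_{21}=z^{-3}-Y'-Y\partial V_2+\bar\epsilon_1(Y\tau+WA^\infty_{01}).
\]
The last bracket contributes to no residue, because $\tau(0)=\partial\tau(0)=A_{01}^\infty(0)=0$ and $W=W_1/z$. From \eqref{res} we get $Y_2=-\frac12$ and $Y_1=-\frac12\partial V_2(0)$. Hence
\[
\Res\tilde A_{21}=-Y_1\partial V_2(0)-Y_2\partial^2V_2(0)=Q/8.
\]
On the right of \eqref{stokes}, the term $\Phi_2\alpha_1/\epsilon_2$ contributes $O(r)$, since $d_1=1$. The polynomial $\Psi_1/\epsilon_2$ tends to $-z^2Y$, whose value at $0$ is $\frac12$. Lemma \ref{int} gives $\Res\tilde A_{21}=-L_2(p)T_2/8$. $\Box$

\pf{Theorem \ref{locthm}(c)} Now $\bar\epsilon_1=0$, and
\[
\tilde A_{10}=z^{-2}-X'-X\partial V_1,\qquad\tilde A_{21}=z^{-2}-Y'-Y\partial V_2.
\]
From \eqref{res} we get $X=Y=-1/z$. So $\Res\tilde A_{10}=\partial V_1(0)$ and $\Res\tilde A_{21}=\partial V_2(0)$. The limits of $\Phi_1/\epsilon_1$, $\Psi_0/\epsilon_1$, $\Phi_2/\epsilon_2$ and $\Psi_1/\epsilon_2$ all vanish at $0$, so both residues are zero by Lemma \ref{int}. Next,
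\[
\tilde A_{20}=-z^{-3}-W'-W\partial(V_1+V_2)+z^{-2}\partial V_2.
\]
From \eqref{res} we get $W=\frac12z^{-2}$, and so
\[
\Res\tilde A_{20}=\tfrac12\partial^2(V_2-V_1)(0)=-Q/8.
\]
Both $\Phi_2/(\epsilon_1\epsilon_2)$ and $\Psi_0/(\epsilon_1\epsilon_2)$ tend to $\frac12$. Lemma \ref{int} gives $\Res\tilde A_{20}=(L_1(p)T_1-L_2(p)T_2)/8$. Theorem \ref{locthm} is proved. $\Box$

\section{Proof of Theorems \ref{main} and \ref{generic}}

\pf{Theorem \ref{main}} The gradient identity is Lemma \ref{poh}. For the rest, apply Theorem \ref{locthm} to an arbitrary subsequence. In case (i) there is no index with $d_i=2$. In case (ii), $|Q|=|L_2(p)||T_2|$. In case (iii), equality with $Q\neq0$ forces $|T_i|=1$ for some $i$. $\Box$

\pf{Theorem \ref{generic}} Let $\mathcal N$ be the set of $h$ for which some sequence with $h^k\to h$ in $C^3$ and $\rho^k\to\rho$ has a point that is not simple or has type $(2,2)$. The first property is expressed by \eqref{sep}. The second says that both $f_i^k$ have mass at least $7\pi$ in a ball of radius $o(1)$. Both pass to diagonal sequences, so $\mathcal N$ is closed. It remains to prove that its complement $\mathcal G_\rho$ is dense.

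Fix $h$ and a separable Banach space $\mathcal B$ continuously and densely embedded in $C^\infty(M)^2$. Consider the weights $he^b$ with $b\in\mathcal B$. Only finitely many lists of types are compatible with $\rho$. Fix one, with points $p_1,\dots,p_n$ varying in fixed charts; countably many choices of charts suffice.

At least one $r_i$ vanishes. If both do, then $v$ is given by \eqref{green}. If, say, $r_1\ne0$, then all types are $(0,1)$ or $(1,2)$, and $v$ is the right side of \eqref{green} plus $(\omega,-\omega/2)$, where
\begin{equation}\label{shadow}
\Delta_g\omega+2m\Big(\frac{h_1e^{b_1}\Theta e^\omega}{\int_Mh_1e^{b_1}\Theta e^\omega}-1\Big)=0,\qquad\int_M\omega=0.
\end{equation}
Here $m=\rho_1-4\pi\sum_ad_1(p_a)>0$ and $\Theta=\exp(-4\pi\sum_{d(p_a)=(0,1)}G(\cdot,p_a))$. The function $\Theta$ is jointly smooth in its variable and the points. In this case we regard $\omega\in H^6(M)$ as an unknown and \eqref{shadow} as an equation in the mean-zero part of $H^4(M)$.

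If $he^b\in\mathcal N$, then for some list the $2n$ real equations $\sum_id_i\nabla V_i=0$ hold, together with one more complex equation at one of the points. By Theorem \ref{locthm} this equation is $\partial V_1=0$ for type $(2,2)$. For type $(1,2)$ it is $Q+e^\phi L_2e^{i\vartheta}=0$, with one more real unknown $\vartheta$, and symmetrically for type $(2,1)$. For fixed $b$, the whole system is a $C^1$ Fredholm map of negative index.

Its linearization is onto when $b$ is also varied. If $r_1=r_2=0$, the $2$-jets of $b$ at the distinct points $p_a$ change the equations arbitrarily. If $r_1\neq0$, the $2$-jets of $b_2$ change the finitely many point equations arbitrarily and do not enter \eqref{shadow}. A functional annihilating the range therefore acts only on \eqref{shadow}, and is given by a smooth function by elliptic regularity. Varying $b_1$ shows that this function is constant, because $r_1>0$ almost everywhere. So the functional is zero.

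By the Sard--Smale theorem \cite{Smale}, for a residual set of $b$ none of these systems has a solution. In particular $he^b\notin\mathcal N$ for arbitrarily small $b$. $\Box$

\section{Proof of Theorems \ref{converse} and \ref{example}}

For $\theta_1,\theta_2>0$ and $c,\sigma\in\mathbb C$, let $H=I$ and
\begin{equation}\label{entire}
\begin{aligned}
\Phi&=\big(\zeta^2-2c\zeta+\sigma,\ -\theta_1\zeta,\ \tfrac12\theta_1\theta_2\big)^t,\\
\Psi&=\big(\tfrac12\theta_1\theta_2,\ \theta_2(\zeta-c),\ \zeta^2-\sigma\big).
\end{aligned}
\end{equation}
These satisfy \eqref{wr} with $\epsilon_i=\theta_i$. So \eqref{rep} defines an entire solution $\mathcal U$ of \eqref{local} with $\ell=0$. Its numbers $T_i(\mathcal U)=\E(|D_i|/D_i)$ are computed from
\begin{align*}
D_1/4&=(c+\tfrac12\theta_1\eta_1)^2-\sigma-\tfrac12\theta_1\theta_2\eta_2,\\
D_2/4&=\sigma+c\theta_2\eta_1+\tfrac14\theta_2^2\eta_1^2-\tfrac12\theta_1\theta_2\eta_2,
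\end{align*}
where the law of $\eta$ is invariant under rotation of each entry. In particular $T_1=T_2=0$ when $c=\sigma=0$. The next lemma is proved in Appendix B.

\begin{lem}\label{bubble}
Let $V_1,V_2$ be smooth near $0$ and put $\theta_i=e^{V_i(0)/2}$. Assume one of the following:
\begin{enumerate}
\item[(P)] $d=(1,0)$ and $\nabla V_1(0)=0$, or the same with the indices exchanged;
\item[(F)] $d=(2,2)$, $\nabla V_1(0)=\nabla V_2(0)=0$, and for a solution $\mathcal U$ given by \eqref{entire},
\[
Q+\Delta V_1(0)T_1(\mathcal U)-\Delta V_2(0)T_2(\mathcal U)=0.
\]
\end{enumerate}
Then on a fixed disk, for small $\lambda>0$, there are solutions $U^\lambda$ of \eqref{local} with $\ell_i=\Delta V_i$ such that, as $\lambda\to0$, $e^{U_i^\lambda}\rightharpoonup4\pi d_i\delta_0$ and
\[
U_i^\lambda-\log(4\lambda^2)\to2\gamma_i\log|z|+V_i\quad\text{in $C^\infty_{loc}$ away from }0.
\]
In case (F), $U_i^\lambda(\lambda\zeta)+2\log\lambda-\mathcal U_i(\zeta)$ is uniformly bounded and tends to zero locally uniformly.
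\end{lem}

\pf{Theorem \ref{converse}} Theorem \ref{main} shows that (a) implies (b). We prove the converse with two additions, needed later:
\begin{itemize}
\item $h^k=h$ on any given compact set $\Sigma$ disjoint from $S$;
\item each $u^k$ is a nondegenerate solution of \eqref{toda}.
\end{itemize}
All cutoff regions below are chosen disjoint from $\Sigma$.

\medskip\noindent{\bf Step one: gluing.} Suppose first that every point of $S$ satisfies (P) or (F). Take the local solutions $U^\lambda$ at these points. Let $0\le\chi\le1$ be smooth, equal to $0$ near $S$, and equal to $1$ on $\Sigma$ and outside smaller disks. Solve
\begin{equation}\label{glue}
u_i=\sum_ja_{ij}\,G*f_j,\qquad f_i=(1-\chi)e^{U_i^\lambda-\phi}+4\lambda^2\chi h_ie^{u_i}.
\end{equation}
This is a fixed point problem near $v$ in $C(\operatorname{supp}\chi)^2$, with Lipschitz constant $O(\lambda^2)$. Its solution tends to $v$ smoothly away from $S$. It solves \eqref{toda} with
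\[
\rho_i^\lambda=\int_Mf_i\to\rho_i,\qquad h_i^\lambda=f_ie^{-u_i}/(4\lambda^2).
\]
We have $h^\lambda=h$ where $\chi=1$, and $h^\lambda\to h$ smoothly away from $S$. Near $S$, since $\Delta V_i=e^\phi L_i$,
\[
\Delta_g\log(h_i^\lambda/h_i)=\sum_ja_{ij}(\rho_j-\rho_j^\lambda).
\]
Hence $h^\lambda\to h$ in $C^\infty(M)$.

\medskip\noindent{\bf Step two: nondegeneracy.} Multiply the two terms of $f_i$ in \eqref{glue} by $e^t$ and $e^{\Lambda t}$ respectively. We obtain solutions $u^t$ with densities $f^t$ and weights $f_i^te^{-u_i^t-\Lambda t}/(4\lambda^2)$, which still equal $h_i$ where $\chi=1$. On $\operatorname{supp}\chi$ we have $|u^t-u^0|\le C_0t$ for small $t>0$, with $C_0$ independent of $\Lambda$ once $\lambda$ is small. Taking $\Lambda=C_0+1$ gives $f^t\ge e^tf^0$.

The solution $u^t$ is degenerate exactly when $1$ is an eigenvalue of the form $\sum_i\min_{c\in\mathbb R}\int f_i^t(\varphi_i-c)^2$ relative to $\sum_{i,j}a^{ij}\int\nabla\varphi_i\cdot\nabla\varphi_j$, on pairs with mean zero. These eigenvalues $\mu_1(t)\ge\mu_2(t)\ge\cdots$ tend to zero and are continuous in $t$. The min-max principle gives $\mu_n(t)\ge e^t\mu_n(0)$. So none equals $1$ for small $t>0$. For fixed $\lambda$, we take $t$ as small as we like.

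\medskip\noindent{\bf Step three: points of type $(1,2)$.} By Section 2 we can choose the coordinate so that $\nabla V_2(0)=0$, and then $\nabla V_1(0)=0$ as well. Now $|Q|=|L_2|$ says that $D^2V_2(0)$ has a null vector $e\ne0$. Replace the point by one of type $(1,0)$ at $0$ and two of type $(0,1)$ at $\pm se$, with $s$ small. Do this at all points of type $(1,2)$, and likewise for type $(2,1)$. Up to errors $O(s^2)$ in $C^\infty$, the relevant new functions are
\[
V_1+2\log|z^2-s^2e^2|\ \text{ at }0,\qquad V_2+2\log|z|-4\log|z\pm se|\ \text{ at }\pm se.
\]
In each case the logarithmic terms have zero gradient at the point in question. So the full gradients are $O(s^2)$. They can be made zero by adding to $\log h_i$ a harmonic polynomial of degree two, with coefficients $O(s)$, times a fixed cutoff.

\medskip\noindent{\bf Step four: points of type $(2,2)$.} By symmetry assume $|L_1|\le|L_2|$ at the point. Since $\big||Q|-|L_1|\big|\le|L_2|$, we can solve $Q+L_1T_1-L_2T_2=0$ with $|T_1|=1$ and $|T_2|\le1$. In \eqref{entire} take $c=Re^{i\vartheta}$ and $\sigma=R\varsigma$, and let $R\to\infty$. Then
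\[
T_1(\mathcal U)\to e^{-2i\vartheta},\qquad T_2(\mathcal U)\to t(\varsigma):=\E\,\frac{|\varsigma+\theta_2\eta_1|}{\varsigma+\theta_2\eta_1}.
\]
The function $t$ is continuous, $t(e^{ia}\varsigma)=e^{-ia}t(\varsigma)$ for real $a$, $t(0)=0$, and $|t|\to1$ at infinity. So its image contains the open unit disk. We can therefore choose entire solutions $\mathcal U^k$ with $T_i(\mathcal U^k)\to T_i$, $R\to\infty$ and $\sigma=o(R^2)$. At scale $R$ their first densities concentrate at the two points $0$ and $2e^{i\vartheta}$. If instead $Q=0$ and a fully bubbling point is wanted, we take $c=\sigma=0$.

\medskip\noindent{\bf Step five: conclusion.} Let $s=s_k\to0$ in Step three. At the points that were not split, conditions (P) and (F) now hold up to errors $o(1)$. We remove these errors, keeping the values $V_i(0)$ unchanged, by adding small cut-off harmonic polynomials to $\log h_i$. For each $k$ we then apply Steps one and two with $\lambda=\lambda_k$ small enough. The resulting sequence has the required limit, and it satisfies \eqref{sep} at each point where accumulation was required. $\Box$

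\pf{Theorem \ref{example}} Let $M=\mathbb C/(a\mathbb Z+ia^{-1}\mathbb Z)$, $z=z_1+iz_2$, $p=0$ and $q=i/(2a)$. Give $p$ the type $(2,2)$ and $q$ the type $d$. We first choose weights $h_i^0$ that are even functions of $z_2$ alone.

The numbers $\sum_ja_{ij}\rho_j$ are positive multiples of $4\pi$ in all three cases. We may take for $L_i=(\log h_i^0)''+\sum_ja_{ij}\rho_j$ any positive even periodic function with mean $\sum_ja_{ij}\rho_j$. In particular its positive values at $p$ and $q$ can be prescribed freely. At both points $V_i$ is even in each variable, so
\[
\nabla V_i(0)=0,\qquad4\partial^2V_i(0)=2\partial_{z_1}^2V_i(0)-L_i,
\]
and $\partial_{z_1}^2V_i(0)$ does not depend on $h^0$. At the points of type $(2,2)$ we choose $L_1-L_2$ so that $Q=0$.

If $d=(1,2)$, we choose $L_2(q)=\partial_{z_1}^2V_2(0)$ at $q$, which gives $Q=L_2(q)$. To see that this value is admissible, recall that
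\[
G(z,0)=\tfrac12z_2^2-\tfrac1{2\pi}\log|\vartheta_1(\pi z/a)|+\text{const},
\]
where $\vartheta_1$ is Jacobi's theta function with nome $e^{-\pi/a^2}$. Its product expansion gives $\partial_{z_1}^2V_2(0)=2\pi^2a^{-2}+o(1)$ as $a\to0$. By continuity we can fix $a$ so that this number is positive and not in $4\pi\mathbb Z$. In all cases the remaining freedom lets us take $L_i(p),L_i(q)\notin4\pi\mathbb Z$. Then $h^0$ satisfies (ii). By translation invariance, condition (b) of Theorem \ref{converse} holds at the pair $\{p+s,q+s\}$ for every real $s$.

We now construct weights $h^{(k)}$ inductively, each equal to $h^0$ near $\{p,q\}$, starting with $h^{(0)}=h^0$. Given $h^{(k-1)}$, choose $0<s<1/k$ so small that $h^{(k-1)}=h^0$ near $p+s$ and $q+s$. Condition (b) involves the weights only near the points, so it holds for $h^{(k-1)}$ at this pair. Apply Theorem \ref{converse} with its two additions, with $\Sigma$ a small neighborhood of $\{p,q\}$ and with $p+s$ fully bubbling. Going far enough along the resulting sequence, we obtain $h^{(k)}$, as close to $h^{(k-1)}$ in $C^{k+2}$ as we wish, and a nondegenerate solution with the following properties:
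\begin{itemize}
\item its parameter $\rho^k$ is within $1/k$ of $\rho$;
\item in a fixed metric for weak convergence, its densities are within $1/k$ of $8\pi\delta_{p+s}+4\pi d_i\delta_{q+s}$;
\item near $p+s$, after rescaling, it differs from a fixed entire solution by a bounded amount independent of $k$, and by less than $1/k$ on $B_k$;
\item if $d\neq(1,0)$, the quantity in \eqref{sep} exceeds $k$ for two points within $2/k$ of $q$.
\end{itemize}
By the implicit function theorem, a solution with these properties and the same $\rho^k$ exists for all weights in a $C^1$ neighborhood of $h^{(k)}$. Choose the later steps so small that $h=\lim h^{(k)}$ exists in $C^\infty$, lies in all these neighborhoods, and is $C^2$ close to $h^0$. It has the same Taylor series as $h^0$ at $p$ and $q$, so it satisfies (ii). The solutions for this fixed $h$ satisfy (i) and (iii). $\Box$

\section{Appendix A}

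\pf{Lemma \ref{int}} We have $|\alpha|\le C/|\Phi|\le C/|P_1|$, which settles the case $d_1=1$. Let $d_1=2$, and let $\alpha^0$ be defined like $\alpha$ but with the constant matrix $H(a_k)$. Then
\[
|\varphi\alpha-\varphi(a_k)\alpha^0|\le C\|\varphi\|_{C^1}\frac{|z-a_k|}{|P_1|},\qquad\int_{B_r}\frac{|z-a_k|}{|P_1|}\,dA\le2\pi r.
\]
It remains to integrate $\alpha^0$, which we do by averaging as in Crofton's formula. For each $z$, the vector $\xi-(\xi\Phi)\alpha^0$ has mean zero and is independent of $\xi\Phi$. Hence
\[
\alpha^0=\E\,\frac{\xi}{\xi\Phi},\qquad\E\,\frac{|\xi|}{|\xi\Phi|}\le\frac C{|\Phi|}.
\]
Write $\xi\Phi=\xi_0(z-a)(z-b)$. Recall that $\int_{B_r}(z-a)^{-1}dA=-\pi\kappa(a)$, where $\kappa(a)=\bar a$ for $|a|\le r$ and $\kappa(a)=r^2/a$ otherwise. By Fubini's theorem and partial fractions,
\[
\int_{B_r}\alpha^0\,dA=-\pi t_k,\qquad t_k=\E\Big[\frac\xi{\xi_0}\,\frac{\kappa(a)-\kappa(b)}{a-b}\Big].
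\]
Since $\kappa$ is $1$-Lipschitz, $|t_k|\le\E|\xi/\xi_0|\le C$. Almost surely $a,b\to0$, and for $a,b\in B_r$ the difference quotient equals $|D_k|/D_k$. So the entry of index $0$ tends to $T_1$. The proof for $\beta$ is the same. $\Box$

\section{Appendix B}

\pf{Lemma \ref{bubble}} We use a Lyapunov--Schmidt reduction on the sphere. Fix a small disk $B$. Let $\chi$ be a cutoff equal to $1$ on $B$ and supported in $2B$. Let $\varrho\in C_c^\infty(2B\setminus\bar B)$ have integral $1$. We use parameters $\mu_1,\mu_2,\nu\in\mathbb C$ and $s_1,s_2\in\mathbb R$ in the set
\begin{equation}\label{box}
|\mu_i|\le\lambda^{1/2},\qquad|\nu|\le1,\qquad|s_i|\le\lambda^{7/4},
\end{equation}
and put
\[
\tilde V_1=\chi\big(V_1-V_1(0)+2\operatorname{Re}(\mu_1z+\nu z^2)\big),\qquad\tilde V_2=\chi\big(V_2-V_2(0)+2\operatorname{Re}(\mu_2z)\big).
\]
Identify the plane of $\zeta=z/\lambda$ with the punctured unit sphere. Its area element $dS$ is comparable to $\lambda^2(\lambda+|z|)^{-4}dA$. Write $\varrho\,dA=\varrho_\lambda dS$.

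\medskip\noindent{\bf Case (F).} Write $e^{\mathcal U_i}dA_\zeta=m_i\,dS$, where $m_i$ is smooth and positive on $S^2$. The functions $U_i=\mathcal U_i(z/\lambda)-2\log\lambda+\tilde V_i+\varphi_i$ solve the required system in $B$ if
\begin{equation}\label{sphere}
\sum_ja^{ij}\Delta_{S^2}\varphi_j+m_i\varphi_i=-m_i\big(e^{\tilde V_i+\varphi_i}-1-\varphi_i\big)+s_i\varrho_\lambda.
\end{equation}
The operator on the left is self-adjoint and independent of $\lambda$. By the nondegeneracy theorem of Lin, Wei and Ye \cite{LWYe}, the bounded solutions of the linearized system at an entire solution of finite mass form a space of dimension $8$. Varying the constant matrix $H$ in \eqref{rep} therefore produces the whole kernel:
\[
\hat Z_i=\sum_ja_{ij}Z_j,\qquad Z_1=\alpha\mathcal X\Phi,\qquad Z_2=-\Psi\mathcal X\beta,
\]
with $\mathcal X$ Hermitian and trace free. These functions satisfy $\Delta Z_i=-e^{\mathcal U_i}\hat Z_i$.

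Since $|\tilde V_i|\le C(|\mu||z|+|z|^2)$, both $\tilde V_i$ and $s_i\varrho_\lambda$ are $O(\lambda^{3/2})$ in $L^{8/7}(S^2)$. As $W^{2,8/7}\subset C^0$, the contraction principle gives $\varphi=O(\lambda^{3/2})$ in $C^0$ that is orthogonal to the kernel and solves \eqref{sphere} modulo the kernel. It depends continuously on the parameters. We need the right side of \eqref{sphere} to be orthogonal to every $\hat Z$. After integration by parts this reads
\begin{equation}\label{reduced}
\sum_i\int\big(Z_i\Delta\tilde V_i+s_i\hat Z_i\varrho\big)\,dA=O\Big(\int|Z|\,(|\tilde V|^2+|\varphi|^2)\,dS\Big).
\end{equation}
By complex linearity it suffices to treat real diagonal $\mathcal X$ and $\mathcal X=E_{01},E_{12},E_{02}$. The right side is always $O(\lambda^2)$. For $E_{02}$ it is $O(\lambda^3)$, because then $|Z|\le C(1+|\zeta|)^{-2}$.

For diagonal $\mathcal X$ we have $Z=(\mathcal X_{00},-\mathcal X_{22})+O(|\zeta|^{-2})$, and $\int\Delta\tilde V_i\,dA=0$. So \eqref{reduced} takes the form $s=O(\lambda^2|\log\lambda|)$.

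For $E_{01}$ we have $Z=(-\theta_1/\zeta,0)+O(|\zeta|^{-2})$, and for $E_{12}$ we have $Z=(0,-\theta_2/\zeta)+O(|\zeta|^{-2})$. Since $\int z^{-1}\Delta\tilde V_i\,dA=-4\pi\mu_i$, these equations take the form $\mu_i=O(\lambda|\log\lambda|)$.

For $E_{02}$ we have $Z=\frac12\theta_1\theta_2(\alpha_0,-\beta_2)$. Apply Lemma \ref{int} to $\lambda^2\Phi(z/\lambda)$ and $\lambda^2\Psi(z/\lambda)$ on small disks, and use $\text{p.v.}\int z^{-2}\Delta\tilde V_i\,dA=-4\pi\partial^2\tilde V_i(0)$. The left side of \eqref{reduced} becomes
\[
-\tfrac\pi2\theta_1\theta_2\lambda^2\big(8\nu+Q+\Delta V_1(0)T_1(\mathcal U)-\Delta V_2(0)T_2(\mathcal U)+o(1)\big).
\]
By (F), this equation takes the form $\nu=o(1)$.

All right sides are continuous and the estimates are uniform on \eqref{box}. Brouwer's theorem gives a solution with $\mu,\nu\to0$. The asserted limits follow from the formula for $U_i$ and elliptic regularity.

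\medskip\noindent{\bf Case (P).} Let $e^{\mathcal U}=4\theta_1^2(\theta_1^2+|\zeta|^2)^{-2}$, so that $\Delta\mathcal U+2e^{\mathcal U}=0$, and write $e^{\mathcal U}dA_\zeta=m\,dS$. Set $\nu=0$ and
\begin{align*}
U_1&=\mathcal U(z/\lambda)-2\log\lambda+\tilde V_1+\varphi,\\
U_2&=\log\big(4\lambda^2(\theta_1^2\lambda^2+|z|^2)\big)+V_2-\tfrac12\varphi+\psi.
\end{align*}
Here $\psi$ solves $\Delta\psi=-\frac32e^{U_2}$ in $2B$ with zero boundary values. For $|\varphi|\le1$ this determines $\psi=O(\lambda^2)$, with Lipschitz dependence on $\varphi$. The system holds in $B$ if
\[
\tfrac12\Delta_{S^2}\varphi+m\varphi=-m\big(e^{\tilde V_1+\varphi}-1-\varphi\big)+s_1\varrho_\lambda+\tfrac12\chi e^{U_2}\frac{dA}{dS}.
\]
The last term and its Lipschitz constant in $\varphi$ are $O(\lambda^{7/4})$ in $L^{8/7}(S^2)$, and its integral is $O(\lambda^2)$. The kernel is spanned by $(|\zeta|^2-\theta_1^2)/(|\zeta|^2+\theta_1^2)$ and the real and imaginary parts of $\bar\zeta/(|\zeta|^2+\theta_1^2)$. As in case (F), the reduced equations take the form $s_1=O(\lambda^2|\log\lambda|)$ and $\mu_1=O(\lambda|\log\lambda|)$. Brouwer's theorem completes the proof. $\Box$

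\begin{thebibliography}{99}
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991).
\bibitem{DWZ1} T. D'Aprile, J. Wei, L. Zhang, Second order classification for singular Liouville equations with a coefficient function, arXiv:2603.11735.
\bibitem{DWZ2} T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations, arXiv:2610.10968.
\bibitem{JLW} J. Jost, C.-S. Lin, G. Wang, Analytic aspects of the Toda system: II. Bubbling behavior and existence of solutions, Comm. Pure Appl. Math. 59 (2006).
\bibitem{JW} J. Jost, G. Wang, Classification of solutions of a Toda system in $\mathbb R^2$, Int. Math. Res. Not. (2002).
\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, The topological degree of the regular $SU(3)$ Toda system, arXiv:2611.20013.
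\bibitem{LWYZ} C.-S. Lin, J. Wei, W. Yang, L. Zhang, On rank-2 Toda systems with arbitrary singularities: local mass and new estimates, Anal. PDE 11 (2018).
\bibitem{LWYe} C.-S. Lin, J. Wei, D. Ye, Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources, Invent. Math. 190 (2012).
\bibitem{LWZ} C.-S. Lin, J. Wei, L. Zhang, Classification of blowup limits for $SU(3)$ singular Toda systems, Anal. PDE 8 (2015).
\bibitem{LWZhao} C.-S. Lin, J. Wei, C. Zhao, Sharp estimates for fully bubbling solutions of a $SU(3)$ Toda system, Geom. Funct. Anal. 22 (2012).
\bibitem{OS} H. Ohtsuka, T. Suzuki, Blow-up analysis for $SU(3)$ Toda system, J. Differential Equations 232 (2007).
\bibitem{Smale} S. Smale, An infinite dimensional version of Sard's theorem, Amer. J. Math. 87 (1965).
\bibitem{WWZ} J. Wei, L. Wu, L. Zhang, Estimates of bubbling solutions of $SU(3)$ Toda systems at critical parameters, Part 2, arXiv:2206.08114.
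\bibitem{WZ} L. Wu, L. Zhang, Estimates of bubbling solutions of $SU(3)$ Toda systems at critical parameters, Part 1, arXiv:1912.12071.
\end{thebibliography}

\end{document}
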